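\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\title{The coupled semi-discrete complex short pulse equation and its solutions with general non-decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial value problem for the coupled semi-discrete complex short pulse (CSP) equation, with any number of components and any signs, for bounded data that need not decay. Apart from a bound on the slope, the only hypothesis is that the dyadic Haar averages of the data are square summable. This admits plane waves, step-like and almost periodic profiles, and their $\ell^p$ perturbations of any size. The solution is unique and is given by a Fredholm determinant formula. It is global in the focusing case, and in the defocusing case when the initial slope is at most one. We also solve the continuous coupled CSP equation in the same class and prove that the lattice solutions converge to its solutions, with second order for data having a bounded second derivative. Examples show that neither the summability exponent two nor the slope one can be increased.
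\newline
\textbf{Key words:} semi-discrete complex short pulse equation, nonzero boundary condition, Weyl function, Fredholm determinant, continuous limit \newline
\textbf{Mathematics Subject Classification:} 37K15, 37K60, 35Q60
\end{abstract}
\maketitle

\section{Introduction}
An optical pulse with only a few cycles has no slowly varying envelope, so the nonlinear Schr\"odinger (NLS) equation does not describe it. For this regime Sch\"afer and Wayne derived the short pulse (SP) equation \cite{SW}. Its complex and coupled versions were introduced in \cite{Feng}, and the defocusing version in \cite{FLZ16}. Up to the sign of $t$, they are cases of the coupled complex short pulse (CSP) equation
\begin{equation}\label{csp}
q_{xt}=q+\frac12\big(\langle q,q\rangle q_x\big)_x,\qquad q\in\mathbb{C}^m,\quad \langle q,q\rangle=\sum_{j=1}^m\sigma_j|q^{(j)}|^2,\quad\sigma_j=\pm1 .
\end{equation}
We call the equation focusing if all $\sigma_j=1$ and defocusing if all $\sigma_j=-1$. A hodograph transformation turns \eqref{csp} into the coupled dispersionless system
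\begin{equation}\label{cd}
q_{yt}=x_yq,\qquad x_t=-\frac12\langle q,q\rangle ,
\end{equation}
which keeps its meaning when the graph of $q$ forms a loop.

The initial value problem has mostly been studied for decaying data. For the real SP equation, small solutions are global \cite{PS}, and entropy solutions are constructed in \cite{CdR}. Long-time asymptotics for the CSP and coupled CSP equations are given in \cite{XF,LW}. On a plane wave background, dark solitons, breathers and rogue waves are known \cite{FLZ16,LFZ}. Very recently, Liu, Zhang, Wang and Qiao \cite{LZWQ} found the asymptotics of the defocusing equation on a finite-genus background, taking the existence of a global solution as an assumption.

The integrable semi-discretization of \eqref{cd}, due to Feng, Maruno and Ohta \cite{FMO14,FMO15}, is
\begin{equation}\label{sd}
\frac{\dd}{\dd t}(q_{n+1}-q_n)=\frac12(x_{n+1}-x_n)(q_{n+1}+q_n),\qquad \frac{\dd x_n}{\dd t}=-\frac12\langle q_n,q_n\rangle .
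\end{equation}
The second equation is usually written for $x_{n+1}-x_n$; the form above also fixes the common translation of the nodes. For $m=1$, Feng, Ling and Zhu \cite{FLZ} used a generalized Darboux transformation to construct multi-bright, multi-dark, multi-breather and rogue wave solutions of \eqref{sd}, and checked the continuous limit of these families. They asked for an inverse scattering theory, and for the solution of the general initial value problem of the coupled lattice. Later work includes multi-component Darboux transformations \cite{RH}, moving mesh schemes with nonzero boundary values \cite{HMOF} and a full discretization \cite{HTMOF}. These papers concern explicit solutions and numerical experiments. We know of no existence, uniqueness or convergence theorem for general non-decaying data.

In the present paper we prove such theorems. The initial profile is a function $\varphi:\mathbb{R}\to\mathbb{C}^m$. For \eqref{sd}, it is piecewise linear with nodes $y_n$, where $y_n\to\pm\infty$ as $n\to\pm\infty$. We always assume that, for some $M\ge1$,
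\begin{equation}\label{basic}
|\varphi|\le M,\qquad|\varphi'|\le M,\qquad 0<a_n:=y_{n+1}-y_n\le M .
\end{equation}
A \emph{solution} of \eqref{sd} on $[0,T]$ has absolutely continuous $x_n$ and $q_{n+1}-q_n$, satisfies \eqref{sd} almost everywhere, and obeys
\begin{equation}\label{class}
x_n(0)=y_n,\qquad (q_{n+1}-q_n)(0)=\varphi(y_{n+1})-\varphi(y_n),\qquad \sup_n\|q_n\|_{L^2(0,T)}<\infty .
\end{equation}
In the focusing and defocusing cases, the last condition says that the nodes move a bounded distance. Likewise, a solution of \eqref{cd} has bounded $x_y$ and $q_y$, and obeys
\begin{equation}\label{cclass}
x=y-\frac12\int_0^t\langle q,q\rangle\,\dd s,\qquad q_y=\varphi'+\int_0^tx_yq\,\dd s,\qquad\sup_y\|q(y,\cdot)\|_{L^2(0,T)}<\infty .
\end{equation}
We consider $t\ge0$. Negative times follow from the symmetry $(n,y,t,x)\to(-n,-y,-t,-x)$.

Long waves of $q_{xt}=q$ travel arbitrarily fast, so the low frequencies of $\varphi$ need some control. Our hypothesis is
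\begin{equation}\tag{H}
\sum_{j\ge0}\omega_j^2<\infty,\qquad \omega_j=\sup_y\left|2^{-j}\int_y^{y+2^j}\big(\varphi(s+2^j)-\varphi(s)\big)\dd s\right| .
\end{equation}
We shall also use the stronger condition
\begin{equation}\tag{H$_\theta$}
\left|\int_y^{y+L}\varphi\,\dd s\right|\le ML^{1-\theta}\quad\text{for all }y\in\mathbb{R},\ L\ge1,\quad\text{with some }\theta\in(\tfrac12,1].
\end{equation}
Under (H) we show that \eqref{sd} and \eqref{cd} have a unique solution, given by a determinant formula. It is global in the focusing case, and in the defocusing case if $|\varphi'|\le1$. Under (H$_\theta$) the solution is classical. There is no smallness assumption and no assumption on eigenvalues or spectral singularities.

We use a Lax pair with matrix entries, in the spirit of \cite{FMO15,RH}. Let $r=2^m$, and let $\gamma_1,\dots,\gamma_{2m}$ be anticommuting Hermitian $r\times r$ matrices with $\gamma_l^2=I$. To $q\in\mathbb{C}^m$ we attach
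\begin{equation}
u=\frac12\sum_{j=1}^m\sqrt{-\sigma_j}\,\big(\gamma_{2j-1}\re q^{(j)}+\gamma_{2j}\operatorname{Im}q^{(j)}\big),\qquad u^2=-\frac14\langle q,q\rangle I .
\end{equation}
These matrices form a real vector space $\V$. If $u,u'\in\V$, then $uu'+u'u$ is a real scalar and $uu'u\in\V$. The elements of $\V$ are skew-Hermitian in the focusing case and Hermitian in the defocusing case. Put
\begin{equation*}
J=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\quad \ul{u}=\begin{bmatrix}0&u\\u&0\end{bmatrix},\quad \delta_n=x_{n+1}-x_n,\quad w_n=u_{n+1}-u_n,\quad z=\frac1\lambda .
\end{equation*}
The Lax pair is
\begin{equation}\label{lax}
\Psi_{n+1}=U_n\Psi_n,\quad \Psi_{n,t}=V_n\Psi_n,\qquad U_n=I+zJ\Big(\frac{\delta_n}2+\ul{w_n}\Big),\quad V_n=\frac\lambda2J-\ul{u_n}.
\end{equation}
Since $J\ul u=-\ul uJ$, the condition $U_{n,t}=V_{n+1}U_n-U_nV_n$ reads
\begin{equation}\label{edge}
w_{n,t}=\tfrac12\delta_n(u_{n+1}+u_n),\qquad\delta_{n,t}=2(u_{n+1}^2-u_n^2)=(u_{n+1}+u_n)w_n+w_n(u_{n+1}+u_n),
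\end{equation}
as required by \eqref{sd}. For \eqref{cd}, the first equation in \eqref{lax} is replaced by $\Psi_y=zJ(\frac12x_y+\ul{u_y})\Psi$.

The Weyl function of the initial data turns out to be also the Weyl function of the Dirac system $\Psi_t=V_n\Psi$, whose potential is the unknown $u_n(t)$. The use of Weyl functions for the two halves of a Lax pair follows Sakhnovich's work on the sine-Gordon equation \cite{S10}. That the right half of the data determines the solution on the right half-line was shown for the decaying SP equation in \cite{KS}. Weyl functions and determinants are also the basis of Kotani's construction of the KdV and NLS flows without decay \cite{K18,KWXZ}. The new ingredient here is an estimate for the Weyl function of non-decaying data along a circle tangent to the spectrum at $z=0$. It is uniform in the mesh and is sharp in the exponent in (H).

The paper is organized as follows. Section \ref{s2} constructs and estimates the Weyl function. Section \ref{s3} treats the Dirac system in time. The determinant solution and its global existence are obtained in section \ref{s4}. Section \ref{s5} deals with nonzero boundary conditions and almost periodic data, and section \ref{s6} with the continuous limit. Section \ref{s7} shows that the exponent in (H) is optimal. Conclusions are given in section \ref{s8}.

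\section{Weyl function for the coupled semi-discrete CSP equation}\label{s2}
We write $|\cdot|$ for the operator norm of a matrix, $\lambda=\eta+\ii\xi$, and $\Lap A=\int_0^\infty\e^{-\lambda s}A(s)\dd s$. Note that
\begin{equation*}
\re z=\eta|z|^2 .
\end{equation*}
For a $2\times2$ block matrix $S$ define
\begin{equation*}
S^\flat(f)=(S_{11}-fS_{21})^{-1}(fS_{22}-S_{12}).
\end{equation*}
The row $(I,-f)S$ is then a left multiple of $(I,-S^\flat(f))$. Hence $(SS')^\flat=S'^\flat\circ S^\flat$, and scalar factors in $S$ do not matter.

Let $v(y)\in\V$ correspond to $\varphi(y)$, and put $v_n=v(y_n)$. In this section $U_n$ is taken at $t=0$. We treat \eqref{cd} at the same time: choose any grid with $a_n\le M$, and let $U_n$ be the transfer matrix from $y_n$ to $y_{n+1}$. The constants in this section depend only on $M$, $m$ and $\theta$. Set
\begin{gather*}
G_n=I+zJ\ul{v_n},\qquad\Phi_n=(G_{n+1}^{-1}U_nG_n)^\flat,\\
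\Lambda_n\psi=\int_{y_n}^\infty\e^{-z(y-y_n)}\psi(y)\dd y,\qquad
\mathcal{M}_ng=|z|^2\sum_{l\ge n}a_l\e^{-(y_l-y_n)\re z}|g_{l+1}| .
\end{gather*}

\begin{lem}\label{l1}
There is $\eta_0\ge1$ such that the following holds for $\eta\ge\eta_0$.

(a) The Weyl function
\begin{equation}\label{weyl}
f_n(\lambda)=\lim_{N\to\infty}U_n^\flat\circ U_{n+1}^\flat\circ\cdots\circ U_N^\flat(0)
\end{equation}
exists, is holomorphic, and lies in $\V$ for real $\lambda$. The function $g_n=G_n^\flat(f_n)$ satisfies $g_n=\Phi_n(g_{n+1})$, $|g_n|\le C/\eta$ and $|f_n-zv_n|\le2|g_n|$.

(b) If $|g'_n|\le1$ and $|g_n'-\Phi_n(g'_{n+1})|\le\epsilon a_n\re z$ for all $n$, then $|g_n'-g_n|\le4\epsilon$.

(c) There is a function $c(y)$, independent of $\lambda$ and with $|c|\le C$, such that
\begin{equation}\label{rep}
g_n=-z^2\Lambda_nv+z^3\Lambda_nc+O(|z|^2)+O(\mathcal{M}_ng).
\end{equation}
\end{lem}

\textbf{Proof:} Put $b_n=\int_{y_n}^{y_{n+1}}v\,\dd y$. In the lattice case write $U_n=I+zX_n$. Since $G_n^{-1}=(I-zJ\ul{v_n})/(1+z^2v_n^2)$, multiplication gives
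\begin{equation*}
G_{n+1}^{-1}U_nG_n=I+\frac{1}{1+z^2v_{n+1}^2}\Big(\frac{za_n}2J+z^2\big(\ul{b_n}-(\ul{v_{n+1}}-\ul{v_n})\ul{v_n}\big)-z^3J\ul{v_{n+1}}X_nJ\ul{v_n}\Big).
\end{equation*}
In the continuous case, the gauge $I+zJ\ul v$ changes the coefficient matrix into $\frac z2J+z^2(\ul v-\ul{v'}\,\ul v)+O(z^3)$. So in both cases $G_{n+1}^{-1}U_nG_n-I$ is holomorphic and $O(a_n)$ in a fixed disc around $z=0$. Its linear term is $za_nJ/2$, and the off-diagonal blocks of its quadratic term are $z^2b_n$. For $|g|,|g'|\le1$ it follows that
\begin{equation}\label{Phi}
\begin{split}
\Phi_n(0)&=-z^2b_n+z^3c_n+O(|z|^4a_n),\\
\Phi_n(g)-\Phi_n(g')&=\e^{-za_n}(g-g')+O(|z|^2a_n|g-g'|),
\end{split}
\end{equation}
where $c_n=O(a_n)$ does not depend on $z$.

Because $|z|^2=\re z/\eta$, for large $\eta$ the map $\Phi_n$ has Lipschitz constant at most $1-\frac14a_n\re z$, and $|\Phi_n(0)|\le C\eta^{-1}a_n\re z$. It therefore preserves every ball $|g|\le\rho$ with $4C/\eta\le\rho\le1$. Also $\sum_{l\ge n}a_l=\infty$. Thus $\Phi_n\circ\cdots\circ\Phi_N(g)$ converges to a limit $g_n$, uniformly for $|g|\le1$ and locally uniformly in $\lambda$. Taking $g=G_{N+1}^\flat(0)=-zv_{N+1}$ proves the convergence in \eqref{weyl}. Backward induction with the same Lipschitz constant proves (b). The last bound in (a) follows from
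\begin{equation*}
f_n-zv_n=(I-zg_nv_n)^{-1}g_n(1+z^2v_n^2).
\end{equation*}

For real $z$, the lattice map is $U_n^\flat(f)=(\alpha+zfw)^{-1}(\beta f-zw)$ with real $\alpha,\beta$. If $f,w\in\V$, the inverse is a real multiple of $\alpha+zwf$, and $(\alpha+zwf)(\beta f-zw)\in\V$. The continuous map is the flow of $f_y=z(f+v'+fv'f)$, which also preserves $\V$. This completes (a).

Iterating \eqref{Phi} gives
\begin{equation*}
g_n=\sum_{l\ge n}\e^{-z(y_l-y_n)}\big(-z^2b_l+z^3c_l+O(|z|^4a_l)\big)+O(\mathcal{M}_ng).
\end{equation*}
On the $l$-th cell we have $\e^{-z(y-y_l)}=1-z(y-y_l)+O(|z|^2)$. Moreover,
\begin{equation}\label{sum}
\sum_{l\ge n}a_l\e^{-(y_l-y_n)\re z}\le \frac{C}{\re z}=\frac{C}{\eta|z|^2}.
\end{equation}
Hence \eqref{rep} holds with $c=a_l^{-1}\big(c_l-\int_{y_l}^{y_{l+1}}(y-y_l)v\,\dd y\big)$ on the $l$-th cell. $\square$

In the continuous case, (b) with $\epsilon=0$ shows that refining the grid does not change $f_n$. We thus obtain one function $f(y,\lambda)$, $y\in\mathbb{R}$, with $f(y_n,\lambda)=f_n(\lambda)$.

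Let $\|\cdot\|_j$ be the $L^2(\dd\xi)$ norm on the part of the line $\re\lambda=\eta$ where $2^j\le|\lambda|<2^{j+1}$. On this set $\re z\ge\eta4^{-j-1}$. By Minkowski's inequality and \eqref{sum},
\begin{equation}\label{absorb}
\mathcal{M}_ng\le\frac C\eta\sup_l|g_l|,\qquad\|\mathcal{M}_ng\|_j\le\frac C\eta\sup_l\|g_l\|_j .
\end{equation}
We fix $\eta_0$ so large that terms $O(\mathcal{M}_ng)$ can be absorbed by means of \eqref{absorb}. Finally, let
\begin{equation*}
\nu_j=\sup\Big\{\Big|\int_y^{y+s}\varphi\Big|:\ y\in\mathbb{R},\ 0\le s\le2^{j+1}\Big\}\le2^{j+1}M .
\end{equation*}

\begin{prop}\label{p1}
On the line $\eta=\eta_0$,
\begin{equation}\label{key}
\sup_n\|g_n\|_j\le C\big(\omega_j+2^{-3j/2}\nu_j+2^{-j}\big).
\end{equation}
If {\rm(H)} holds, then $f_n=\Lap A_n$ for a $\V$-valued function $A_n$ with $\e^{-\eta_0s}A_n\in L^2(0,\infty)$, and the family $\{A_n\}$ is precompact in $L^2(0,T)$ for every $T$. If {\rm(H$_\theta$)} holds, the $A_n$ are continuous, are uniformly bounded on $[0,T]$, and satisfy $A_n(0)=v_n$.
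\end{prop}

\textbf{Proof:} We first show that every bounded $\psi$ satisfies
\begin{equation}\label{plan}
\|z^2\Lambda_n\psi\|_j\le C\|\psi\|_\infty .
\end{equation}
If $2^j<2\eta_0$, this follows from $|\Lambda_n\psi|\le\|\psi\|_\infty/\re z$. Otherwise $p=\operatorname{Im}z$ is an injective function of $\xi$ on our set, with $|\dd p/\dd\xi|\ge\frac12|z|^2$. Regard $F=\Lambda_n\psi$ as a function of $z=s+\ii p$, and put $s_j=\eta_04^{-j-1}$. Plancherel's theorem gives
\begin{equation*}
\|F(s+\ii\,\cdot)\|_2\le C\|\psi\|_\infty s^{-1/2},\qquad\|F'(s+\ii\,\cdot)\|_2\le C\|\psi\|_\infty s^{-3/2}.
\end{equation*}
Therefore
\begin{equation*}
\int\sup_{s\ge s_j}|F(s+\ii p)|^2\dd p\le2\int_{s_j}^\infty\|F(s+\ii\,\cdot)\|_2\|F'(s+\ii\,\cdot)\|_2\,\dd s\le C4^j\|\psi\|_\infty^2 .
\end{equation*}
The change of variable from $p$ to $\xi$ costs another factor $C4^j$, and $|z|^4\le4^{-2j}$. This proves \eqref{plan}.

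Next put $L=2^j$ and $\psi(y)=L^{-1}\int_0^L\big(v(y+s+L)-v(y+s)\big)\dd s$, so that $\|\psi\|_\infty\le C\omega_j$. We have
\begin{equation*}
\Lambda_n\big(v(\cdot+s)\big)=\e^{zs}\Big(\Lambda_nv-\int_0^s\e^{-zy}v(y_n+y)\dd y\Big).
\end{equation*}
For $s\le2L$ and $|z|L\le1$, integration by parts bounds the last integral by $C\nu_j$. Hence
\begin{equation}\label{haar}
\Lambda_n\psi=\frac{(\e^{zL}-1)^2}{zL}\Lambda_nv+O(\nu_j).
\end{equation}
The fraction is bounded away from zero for $\frac12\le|zL|\le1$. By \eqref{plan},
\begin{equation*}
\|z^2\Lambda_nv\|_j\le C(\omega_j+2^{-3j/2}\nu_j),\qquad\|z^3\Lambda_nc\|_j\le C2^{-j}.
\end{equation*}
Substituting in \eqref{rep} and using \eqref{absorb}, we obtain \eqref{key}.

It follows that $\|f_n\|_j\le C(\omega_j+2^{-j/2})$. Under (H), the bounded holomorphic function $f_n$ has square integrable values on $\eta=\eta_0$. By the Paley--Wiener theorem, $f_n=\Lap A_n$. The function $A_n$ is $\V$-valued because $f_n$ is $\V$-valued on the real axis. The Fourier transforms of $\e^{-\eta_0s}A_n$ have uniformly small tails, which gives precompactness on bounded intervals.

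Under (H$_\theta$), the right side of \eqref{key} is $O(2^{-j\theta})$. The $L^1$ norm of $f_n-zv_n=\Lap(A_n-v_n)$ on the line is then at most $C\sum_j2^{j/2-j\theta}<\infty$. So $\e^{-\eta_0s}(A_n-v_n)$, extended by zero to $s<0$, is continuous and uniformly bounded. In particular it vanishes at $s=0$. $\square$

Formulas \eqref{rep}, \eqref{absorb} and \eqref{haar} also give pointwise bounds, which do not need (H). For $\eta\ge\eta_0$ and $2^j\le|\lambda|<2^{j+1}$,
\begin{equation}\label{point}
|g_n|\le C\Big(\frac{\omega_j}{\eta}+|z|\Big),\qquad|g_n+z^2\Lambda_nv|\le C\Big(\frac{\omega_j}{\eta^2}+|z|\Big).
\end{equation}

\section{Direct and inverse problems in the time variable}\label{s3}
The two lemmas of this section are forms of Krein's inverse method \cite{Krein} and of Simon's $A$-amplitude \cite{Simon}. For self-adjoint Dirac systems such results are in \cite{S14,GS}. We include proofs because mixed signs are allowed here and the recovered potential must lie in $\V$.

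We use the following standard fact. Let $E$ be bounded and holomorphic in a right half-plane, with $E(\eta)=O(\e^{-\eta T})$ as $\eta\to+\infty$ along the real axis. Then $\e^{\lambda T}E$ is bounded in the half-plane, by the Phragm\'en--Lindel\"of principle in the two quadrants. If in addition $E=\Lap A$ with $\e^{-\eta s}A\in L^2$ for some $\eta$, the Paley--Wiener theorem gives $A=0$ on $(0,T)$. We write $F\equiv_TF'$ when $F-F'$ is such a function $E$.

Let $u$ be any $r\times r$ matrix function with $\|u\|_{L^2(0,T)}\le N$, extended by zero for $t>T$. Let $R_u(t)$ solve $R_t=(\frac\lambda2J-\ul u)R$, $R(0)=I$, and put $\mu_u=R_u(T)^\flat(0)$.

\begin{lem}\label{l2}
For $\eta\ge\eta_1(N,T)$, the map $R_u(T)^\flat$ is defined on $|f|\le1$, and
\begin{equation}\label{disc}
|\mu_u|\le C\eta^{-1/2},\qquad|R_u(T)^\flat(f)-\mu_u|\le C\e^{-\eta T}|f|,
\end{equation}
with $C=C(N,T)$. We have $\mu_u=\Lap A_u$ with $\e^{-\eta s}A_u\in L^1\cap L^2$. The map $u\mapsto A_u$ is continuous from $L^2(0,T)$ to $L^1(0,T)$. The restriction of $A_u$ to $(0,T)$ determines $u$, and if this restriction is $\V$-valued then so is $u$.
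\end{lem}

\textbf{Proof:} The value $R_u(T)^\flat(f_T)$ is $f(0)$, where $f_t=\lambda f-u+fuf$ and $f(T)=f_T$. Equivalently,
\begin{equation*}
f(t)=\e^{-\lambda(T-t)}f_T+\int_t^T\e^{-\lambda(s-t)}(u-fuf)(s)\dd s .
\end{equation*}
Put $\epsilon=N\sqrt{2/\eta}$. Since $\int_t^T\e^{-\eta(s-t)}|u|\dd s\le\epsilon/2$, for small $\epsilon$ the solution stays in $|f|\le2$ and differs from its first term by at most $5\epsilon/2$. Gronwall's inequality for the difference of two solutions completes \eqref{disc}.

For $f_T=0$ we look for $f(t)=\Lap F(t)$. Let $\Theta_s$ be translation to the right by $s$. The equation becomes
\begin{equation}\label{F}
F(t)=u(t+\cdot)-\int_t^T\Theta_{s-t}\big(F(s)*u(s)F(s)\big)\dd s .
\end{equation}
Write $\|A\|_\eta=\int_0^\infty\e^{-\eta s}|A|\dd s$. For small $\epsilon$, the right side is a contraction on the ball $\sup_t\|F(t)\|_\eta\le\epsilon$. By Young's inequality all iterates also satisfy $\|\e^{-\eta\,\cdot}F(t)\|_2\le2N$. We set $A_u=F(0)$. If $u$ is $\V$-valued, so are the iterates, because
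\begin{equation*}
F(s_1)uF(s_2)+F(s_2)uF(s_1)\in\V .
\end{equation*}

Let $\tilde u$ be a second potential with the same bound. Put $p=u-\tilde u$, $D=F-\tilde F$ and $d=\sup_t\e^{-\eta t}\|D(t)\|_\eta$. From \eqref{F} and the identity
\begin{equation*}
F*uF-\tilde F*\tilde u\tilde F=F*uD+D*\tilde u\tilde F+F*p\tilde F
\end{equation*}
we get
\begin{equation*}
\e^{-\eta t}\|D(t)-p(t+\cdot)\|_\eta\le2\epsilon N\sqrt T\,d+\epsilon^2\|p\|_\eta .
\end{equation*}
For large $\eta$ this gives $d\le2\|p\|_\eta$, and then
\begin{equation}\label{near}
\|A_u-A_{\tilde u}-p\|_\eta\le C\eta^{-1/2}\|p\|_\eta .
\end{equation}
Continuity follows at once.

If $A_u=A_{\tilde u}$ on $(0,T)$, then \eqref{near} gives $\|p\|_\eta=O(\e^{-\eta T})$ as $\eta\to\infty$, so $p=0$. Finally, suppose that $A_u$ is $\V$-valued on $(0,T)$. Take a real linear projection $\Pi$ onto $\V$ and $\tilde u=\Pi u$. Then $(1-\Pi)p=p$ and $(1-\Pi)A_{\tilde u}=0$. Applying $1-\Pi$ in \eqref{near}, we again find $\|p\|_\eta=O(\e^{-\eta T})$. $\square$

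Now let a matrix function $A\in L^2(0,T)$ be given. On $L^2(0,t;\mathbb{C}^r)$ define
\begin{equation*}
(\mathcal{A}_+\psi)(s)=\int_0^sA(s-s')\psi(s')\dd s',\qquad(\mathcal{A}_-\psi)(s)=\int_s^tA(s'-s)\psi(s')\dd s' .
\end{equation*}
Their product $K_t=\mathcal{A}_+\mathcal{A}_-$ has trace norm $\|K_t\|_1\le Ct\|A\|_2^2$. Its continuous kernel and its determinant are
\begin{equation}\label{K}
K(s,s')=\int_0^{\min(s,s')}A(s-\rho)A(s'-\rho)\dd\rho,\qquad\tau(t)=\det(I-K_t).
\end{equation}
Operators act on matrix functions column by column.

\begin{lem}\label{l3}
Suppose that $\tau\ne0$ on $[0,T]$, and set
\begin{equation}\label{inv}
u(t)=A(t)+\int_0^tK(t,s)\big((I-K_t)^{-1}A\big)(s)\,\dd s .
\end{equation}
Then $A_u=A$ on $(0,T)$, and
\begin{equation}\label{trace}
\ln\tau(t)=-\int_0^t(t-s)\tr u(s)^2\,\dd s .
\end{equation}
The function $u-A$ is continuous and vanishes at $t=0$. On the set where $\|A\|_2\le N$ and $|\tau|\ge1/N$, the map $A\mapsto u-A$ is bounded and Lipschitz from $L^2(0,T)$ to $C[0,T]$.
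\end{lem}

\textbf{Proof:} The Fredholm determinant is Lipschitz on bounded sets of trace class operators, and $\|(I-K_t)^{-1}\|\le\e^{\|K_t\|_1}/|\tau(t)|$ \cite{GK}. Together with \eqref{K} and the resolvent identity, these facts prove the last two assertions. By approximation and Lemma \ref{l2}, we may assume for the rest that $A$ is continuous.

The system
\begin{equation}\label{GL}
\alpha-\mathcal{A}_-\beta=0,\qquad\beta-\mathcal{A}_+\alpha=A
\end{equation}
has a unique solution $\alpha(t,s)$, $\beta(t,s)$ on $0\le s\le t$. Since the kernel is continuous, the solution is differentiable in $t$. We have $\alpha(t,t)=0$ and $\beta(t,t)=u(t)$. The reflection $\check\psi(s)=\psi(t-s)$ interchanges $\mathcal{A}_+$ and $\mathcal{A}_-$. Reflecting and differentiating \eqref{GL}, we obtain
\begin{equation*}
\begin{aligned}
\check\beta-\mathcal{A}_-\check\alpha&=\check A,&\qquad\check\alpha-\mathcal{A}_+\check\beta&=0,\\
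\alpha_t-\mathcal{A}_-\beta_t&=\check Au(t),&\beta_t-\mathcal{A}_+\alpha_t&=0 .
\end{aligned}
\end{equation*}
Uniqueness gives $\alpha_t=\check\beta u$ and $\beta_t=\check\alpha u$.

Put $P(\lambda)=I+\int_0^t\e^{-\lambda s}\alpha\,\dd s$ and $Q(\lambda)=\int_0^t\e^{-\lambda s}\beta\,\dd s$. Then
\begin{equation*}
P_t(\lambda)=\e^{-\lambda t}Q(-\lambda)u,\qquad Q_t(\lambda)=\e^{-\lambda t}P(-\lambda)u,
\end{equation*}
which means that
\begin{equation*}
R_u(t)^{-1}=\begin{bmatrix}\e^{-\lambda t/2}P(-\lambda)&\e^{\lambda t/2}Q(\lambda)\\ \e^{-\lambda t/2}Q(-\lambda)&\e^{\lambda t/2}P(\lambda)\end{bmatrix}.
\end{equation*}
Thus $\mu_u=QP^{-1}$ at $t=T$. Extend $A$ by zero. The second equation in \eqref{GL} says that $Q-(\Lap A)P=O(\e^{-\eta T})$, while $P\to I$ as $\eta\to\infty$. So $\mu_u\equiv_T\Lap A$, and $A_u=A$ on $(0,T)$.

The reflected equations also give $(I-K_t)\check\alpha=\mathcal{A}_+\check A=K(\cdot,t)$. Hence $\check\alpha(t)=\alpha(t,0)$ is the resolvent kernel of $K_t$ at $(t,t)$, and the classical formula for the derivative of a Fredholm determinant gives $\partial_t\ln\tau=-\tr\alpha(t,0)$. Since $\alpha_t(t,0)=u(t)^2$, we obtain \eqref{trace}. $\square$

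\section{Determinant solution and its global existence}\label{s4}
Let $A_n$ be the functions of Proposition \ref{p1}, and let $K_n$, $K_{n,t}$, $\tau_n$ be built from them by \eqref{K}. Our main result is the following proposition.

\begin{prop}\label{p2}
Assume \eqref{basic} and {\rm(H)}, with arbitrary $m$ and $\sigma_j$. The coupled semi-discrete CSP equation \eqref{sd} has a solution on $[0,T]$ if and only if
\begin{equation}\label{crit}
\inf_{n\in\mathbb{Z},\ 0\le t\le T}|\tau_n(t)|>0,
\end{equation}
and this holds for small $T$. The solution is unique and is given by
\begin{equation}\label{sol}
\begin{split}
u_n(t)&=A_n(t)+\int_0^tK_n(t,s)\big((I-K_{n,t})^{-1}A_n\big)(s)\,\dd s,\\
x_n(t)&=y_n-\frac2r\,\partial_t\ln\tau_n(t),\qquad\langle q_n,q_n\rangle=\frac4r\,\partial_t^2\ln\tau_n(t).
\end{split}
\end{equation}
Under {\rm(H$_\theta$)}, the $q_n$ are continuous and uniformly bounded on $[0,T]$, they satisfy $q_n(0)=\varphi(y_n)$, and \eqref{sd} holds at every $t$.
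\end{prop}

\textbf{Proof:} Consider first any solution on $[0,T]$. System \eqref{edge} is linear in $(\delta_n,w_n)$, with coefficients bounded in $L^1(0,T)$. By Gronwall's inequality,
\begin{equation}\label{gron}
C^{-1}a_n\le|\delta_n(t)|+|w_n(t)|\le Ca_n .
\end{equation}
In particular $U_n(T)^\flat(0)=O(|z|a_n)$. The compatibility condition gives
\begin{equation*}
R_{u_{n+1}}(T)U_n(0)=U_n(T)R_{u_n}(T).
\end{equation*}
Apply the corresponding maps to $0$ and use \eqref{disc}. For large real $\lambda=\eta$ we find
\begin{equation}\label{pseudo}
U_n(0)^\flat(\mu_{u_{n+1}})=\mu_{u_n}+O(a_nz\e^{-\eta T}).
\end{equation}
Lemma \ref{l1}(b), applied to $g_n'=G_n^\flat(\mu_{u_n})$, now yields
\begin{equation}\label{same}
\mu_{u_n}\equiv_Tf_n .
\end{equation}
Hypothesis (H) has not been used so far. With (H), \eqref{same} says that $A_{u_n}=A_n$ on $(0,T)$. By Lemma \ref{l2} this determines $u_n$, and \eqref{sd} then determines $x_n$.

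The same argument applies on each shorter interval. So $u_n$ is given by \eqref{inv} up to the first zero of $\tau_n$. But \eqref{trace} bounds $|\ln\tau_n|$ there by $CT\sup_n\|u_n\|_2^2$. Hence there is no zero in $[0,T]$, and \eqref{crit} holds. The other formulas in \eqref{sol} follow from \eqref{trace}.

Conversely, assume \eqref{crit} and define $u_n$, $x_n$ by \eqref{sol}. By Lemmas \ref{l2} and \ref{l3}, the $u_n$ are $\V$-valued and uniformly bounded in $L^2(0,T)$, and $x_{n,t}=2u_n^2$. It remains to check the first equation of \eqref{sd} and the initial differences. Fix $n$ and solve, in $\mathbb{R}\times\V$,
\begin{equation*}
w_t=\delta\big(u_{n+1}-\tfrac12w\big),\qquad\delta_t=2(u_{n+1}w+wu_{n+1}-w^2),\qquad\delta(0)=a_n,\quad w(0)=v_{n+1}-v_n .
\end{equation*}
Let $[0,T']$ be an interval on which the solution exists, and put $\tilde u=u_{n+1}-w$. Then $\tilde u$, $u_{n+1}$ and $\delta$ satisfy \eqref{edge}. The argument for \eqref{pseudo}, with all Weyl functions $\mu$ taken on $[0,T']$, gives
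\begin{equation*}
\mu_{\tilde u}\equiv_{T'}U_n(0)^\flat(\mu_{u_{n+1}})\equiv_{T'}U_n(0)^\flat(f_{n+1})=f_n\equiv_{T'}\mu_{u_n}.
\end{equation*}
By Lemma \ref{l2}, $\tilde u=u_n$ on $(0,T')$. So $(\delta,w)$ solves the linear system \eqref{edge}, whose coefficients lie in $L^1(0,T)$. It cannot blow up, and it extends to $[0,T]$. We conclude that $w=u_{n+1}-u_n$ and $\delta=x_{n+1}-x_n$ there.

For small $T$, \eqref{crit} follows from $\|K_{n,t}\|_1\le Ct$. The statement under (H$_\theta$) follows from Proposition \ref{p1} and the last part of Lemma \ref{l3}. $\square$

Formula \eqref{sol} has the same shape as the determinant formulas of \cite{FLZ}, with a Fredholm determinant in place of a finite one. Suppose that a solution has $q_n$ and $q_{n,t}$ continuous and uniformly bounded, and that its initial mesh sizes lie between two positive constants. Summing \eqref{sd} gives
\begin{equation*}
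\int_{y_n}^{y_l}\varphi\,\dd y=q_{l,t}(0)-q_{n,t}(0).
\end{equation*}
Thus (H$_\theta$) holds with $\theta=1$, and the solution is given by \eqref{sol}. The bright, dark, breather and rogue wave solutions of \cite{FLZ} are bounded together with their time derivatives. They are therefore special cases of \eqref{sol} whenever their initial mesh satisfies this condition.

\begin{prop}\label{p3}
Assume \eqref{basic} and {\rm(H)}. The solution exists for all time in the focusing case, and in the defocusing case if $|\varphi'|\le1$. In the latter case $\delta_n\ge|q_{n+1}-q_n|$, and $\delta_n\ge c_Ta_n$ on $[0,T]$ with $c_T>0$.
\end{prop}

\textbf{Proof:} In the focusing case $\mathcal{A}_-=-\mathcal{A}_+^\dagger$, so $\tau_n\ge1$.

In the defocusing case $\mathcal{A}_-=\mathcal{A}_+^\dagger$. At $t=0$ write $U_n=I+zJH$ with $H=a_n/2+\ul{w_n}$. The slope condition gives $H\ge0$, and $(JH)^2=a_n^2/4-w_n^2$ is a nonnegative scalar. For $\re z>0$,
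\begin{equation*}
U_nJU_n^\dagger=\big(1+|z|^2(JH)^2\big)J+2(\re z)JHJ\ge\big(1+|z|^2(JH)^2\big)J .
\end{equation*}
Multiplying by $(I,-f)$ and its adjoint shows that $U_n^\flat$ maps the ball $|f|<1$ into itself. By \eqref{weyl} and Vitali's theorem, $f_n$ extends holomorphically to $\re\lambda>0$ with $|f_n|\le1$. So convolution with $A_n$ is a contraction on $L^2(0,\infty)$.

We need a strict and uniform bound on $(0,T)$. Let $A$ lie in the closure of $\{A_n\}$ in $L^2(0,T+1)$, which is compact. The operator $\mathcal{A}_+$ is a compact contraction on $L^2(0,T+1)$. Suppose that its norm on $L^2(0,T)$ were $1$, attained at $\psi$. It would then also attain the norm $1$ on $L^2(0,T+1)$ at every translate $\Theta_s\psi$, $0\le s\le1$. These translates are linearly independent and lie in one eigenspace of the compact operator $\mathcal{A}_+^\dagger\mathcal{A}_+$, with eigenvalue $1$. This is impossible.

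By compactness, $\|K_{n,t}\|\le\rho<1$ for all $n$ and $t\le T$. Hence $\tau_n\ge\exp\big(-\|K_{n,t}\|_1/(1-\rho)\big)$, and \eqref{crit} holds. Finally, $\delta_n^2-|q_{n+1}-q_n|^2$ is conserved and nonnegative. The bounds on $\delta_n$ follow from this, \eqref{gron} and continuity in $t$. $\square$

The slope one cannot be increased. In the defocusing case take $\varphi(y_n)=0$ for $n\ne0$, and $|\varphi(y_0)|>a_0$. Then $f_1=0$, so $f_0=v_0/(\lambda+a_0/2)$ and $A_0=v_0\e^{-a_0s/2}$. As $t$ grows, the norm of $\mathcal{A}_+$ increases continuously from $0$ to $|\varphi(y_0)|/a_0>1$. Therefore $\tau_0$ vanishes at a finite time, beyond which there is no solution.

\section{Nonzero boundary conditions and almost periodic solutions}\label{s5}
No boundary condition was imposed in \eqref{class}. We now show that the solution inherits one from its data.

\begin{prop}\label{p4}
Let two sets of lattice data satisfy \eqref{basic}, {\rm(H)} and \eqref{crit}, with mesh sizes bounded away from zero. Put $\epsilon_n=|a_n-\tilde a_n|+|\varphi(y_n)-\tilde\varphi(\tilde y_n)|$.

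(a) If $\epsilon_n\to0$ as $n\to+\infty$, then $\|q_n-\tilde q_n\|_{L^2(0,T)}\to0$ as $n\to+\infty$. The same holds at $-\infty$. If both data satisfy {\rm(H$_\theta$)}, the convergence is uniform on $[0,T]$.

(b) If the sequence $(a_n,\varphi(y_n))$ is almost periodic, so is the $L^2(0,T)$-valued sequence $q_n$.
\end{prop}

\textbf{Proof:} Fix $\lambda$ on the line $\eta=\eta_0$. The maps $\Phi_n$ have a common Lipschitz constant $\rho<1$, and $|\Phi_n-\tilde\Phi_n|\le C(\epsilon_n+\epsilon_{n+1})$ on the unit ball. Hence
\begin{equation*}
|f_n-\tilde f_n|\le C\sum_{l\ge0}\rho^l\epsilon_{n+l}.
\end{equation*}
In (a) this tends to zero for each $\lambda$. The Weyl functions are uniformly bounded, and by \eqref{key} they have uniformly small tails. So $f_n-\tilde f_n\to0$ in $L^2$ on the line, and $A_n-\tilde A_n\to0$ in $L^2(0,T)$. Under (H$_\theta$), the same argument for $f_n-zv_n$ gives convergence in $L^1$ on the line, and so $A_n-\tilde A_n\to0$ uniformly. Lemma \ref{l3} proves (a).

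For (b), take the second set of data to be a shift of the first. The argument shows that $\sup_n\|q_{n+l}-q_n\|_2$ is small whenever $l$ is a sufficiently accurate almost period of the data. $\square$

For example, \eqref{sd} has the plane waves
\begin{equation*}
q_n^{(j)}=\beta_j\exp\Big(\ii\kappa_jn-\frac{\ii a}2\,t\cot\frac{\kappa_j}2\Big),\qquad x_n=an-\frac t2\langle\beta,\beta\rangle,\qquad\kappa_j\notin2\pi\mathbb{Z}.
\end{equation*}
Take the data of one plane wave for $n>0$ and of another for $n<0$. Add to $\varphi(y_n)$ any sequence in $\ell^p$, $1\le p<\infty$. H\"older's inequality gives $\omega_j=O(2^{-j/p})$, so (H) holds. For $p<2$, (H$_\theta$) holds as well. Propositions \ref{p2}--\ref{p4} give a unique solution which tends to the two plane waves as $n\to\pm\infty$. In the focusing case it is global, whatever the size of the perturbation.

As a second example, take $y_n=an$ and $\varphi(y_n)=\sum_lc_l\e^{\ii\kappa_ln}$, with $|\kappa_l|\le\pi$ and $\sum_l|c_l|<\infty$. The linear interpolant of $\e^{\ii\kappa n}$ has slope $O(|\kappa|)$ and a primitive of size $O(1/|\kappa|)$. Therefore
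\begin{equation*}
\omega_j\le C\sum_l|c_l|\min\big(2^j|\kappa_l|,\,(2^j|\kappa_l|)^{-1}\big),\qquad\sum_j\omega_j\le C\sum_l|c_l| .
\end{equation*}
Thus (H) holds with no Diophantine condition, even when the wave numbers accumulate at zero.

\section{Continuous limit for general solutions}\label{s6}
Let $\varphi$ be a profile for the continuous system \eqref{cd}. For $0<h\le1$ we use the lattice data
\begin{equation}\label{avg}
y_n=nh,\qquad\varphi^h(nh)=\frac1h\int_{nh-h/2}^{nh+h/2}\varphi\,\dd y ,
\end{equation}
and denote the lattice solution by $(x_n^h,q_n^h)$. We take cell averages because point values can turn high frequencies into low ones and so destroy (H).

\begin{prop}\label{p5}
Let $\varphi$ satisfy \eqref{basic} and {\rm(H)}.

(a) Propositions \ref{p2} and \ref{p3} hold for \eqref{cd}, with $y\in\mathbb{R}$ in place of $n$. In the defocusing case with $|\varphi'|\le1$, we have $x_y\ge c_T>0$, and $q$ is a global single-valued weak solution of \eqref{csp} with $|q_x|\le1$.

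(b) Let $\varphi\in W^{k,\infty}(\mathbb{R})$ with $k=1$ or $2$, and let the solution of \eqref{cd} exist on $[0,T]$. For small $h$, the lattice solution exists on $[0,T]$, and
\begin{equation}\label{rate}
\sup_{n\in\mathbb{Z}}\Big(\|q_n^h-q(nh,\cdot)\|_{L^2(0,T)}+\|x_n^h-x(nh,\cdot)\|_{L^\infty(0,T)}\Big)\le Ch^k .
\end{equation}
\end{prop}

\textbf{Proof:} A solution \eqref{cclass} satisfies the zero curvature equation almost everywhere. On any grid, its transfer matrices therefore obey the compatibility relation used for \eqref{pseudo}, and $U_n(T)=I+O(|z|a_n)$. So the first half of the proof of Proposition \ref{p2} applies. It gives uniqueness, formula \eqref{sol} and the necessity of \eqref{crit}.

Next we compare the Weyl functions. Let $S_n$ be the initial transfer matrix of the continuous problem over $[nh,nh+h]$. Let $v_n$, $b_n$, $G_n$, $\Phi_n$, $f_n$, $g_n$ refer to this problem, and mark the lattice quantities by $h$. Let $p$ be a primitive of $v$, and set
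\begin{equation*}
\epsilon_n=p(nh)-\tfrac12\big(p(nh+h/2)+p(nh-h/2)\big)=O(h^2).
\end{equation*}
By \eqref{avg},
\begin{equation}\label{tel}
b_n-\frac h2(v_n^h+v_{n+1}^h)=\epsilon_{n+1}-\epsilon_n=O(h^{k+1}).
\end{equation}
Thus suitable primitives of $\varphi^h$ and $\varphi$ differ by $O(h^2)$, and $\varphi^h$ satisfies (H) uniformly in $h$.

Put $X(y)=J(\frac12+\ul{v'(y)})$ and $Y_n=\int_{nh}^{nh+h}X\,\dd y$. The quadratic term of $S_n$ is $z^2$ times
\begin{equation*}
\frac12Y_n^2+\frac12\iint_{nh<y'<y<nh+h}[X(y),X(y')]\,\dd y'\dd y .
\end{equation*}
Here $Y_n^2$ is a scalar, and $[X(y),X(y')]=\ul{v'(y')}-\ul{v'(y)}-[\ul{v'(y)},\ul{v'(y')}]$. Put also $e_n=v_n^h-v_n=O(h^k)$ and $E_n=I+zJ\ul{e_n}$. Up to scalar factors $1+O(|z|^2h^2)$, we obtain
\begin{equation*}
\begin{split}
S_n&=I+zY_n+z^2\Big(\ul{b_n}-\frac h2(\ul{v_n}+\ul{v_{n+1}})+D_n\Big)+O(|z|^3h^{k+1}),\\
E_{n+1}^{-1}U_n^hE_n&=I+zY_n+z^2\Big(\frac h2(\ul{e_n}+\ul{e_{n+1}})+D_n'\Big)+O(|z|^3h^{k+1}),
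\end{split}
\end{equation*}
where $D_n$ and $D_n'$ are block diagonal and $O(h^{k+1})$. By \eqref{tel}, the off-diagonal blocks of the two quadratic terms differ by $z^2(\epsilon_{n+1}-\epsilon_n)$. Multiplication by $G_{n+1}^{-1}$ and $G_n$ changes the difference of the two matrices only by $O(|z|^3h^{k+1})$.

Consequently, $g_n'=(E_nG_n)^\flat(f_n^h)$ lies in the unit ball, after increasing $\eta_0$ if necessary, and satisfies
\begin{equation*}
g_n'=\Phi_n(g'_{n+1})+z^2(\epsilon_{n+1}-\epsilon_n)+O\big(|z|^2h^{k+1}(|z|+|g'_{n+1}|)\big).
\end{equation*}
Summation by parts gives
\begin{equation*}
\Big|z^2\sum_{l\ge n}\e^{-zh(l-n)}(\epsilon_{l+1}-\epsilon_l)\Big|\le C|z|^2h^2\Big(1+\frac{|z|}{\re z}\Big)\le C|z|h^2 .
\end{equation*}
For $d_n=g_n'-g_n$, we deduce from \eqref{Phi} and \eqref{sum} that
\begin{equation*}
|d_n|\le C\big(h^k|z|+h^k\mathcal{M}_ng+\mathcal{M}_nd\big).
\end{equation*}
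By \eqref{absorb} and \eqref{key}, $\|d_n\|_j\le Ch^k(\omega_j+2^{-j/2})$. Since $|f_n^h-f_n|\le C(|d_n|+|z|h^k)$, summing over $j$ gives
\begin{equation}\label{Ah}
\sup_n\|A_n^h-A(nh,\cdot)\|_{L^2(0,T)}\le Ch^k .
\end{equation}

Assume now that the continuous determinants satisfy \eqref{crit}. By \eqref{Ah}, so do the lattice determinants, uniformly for small $h$. Proposition \ref{p2} and Lemma \ref{l3} then give \eqref{rate}, where for the moment $(x,q)$ is defined by \eqref{sol}.

To see that this pair is a solution, take $h=2^{-l}$ and interpolate the lattice solutions linearly in $y$. By \eqref{gron}, $x_y^h$ and $q_y^h$ are uniformly bounded. By \eqref{rate}, $x^h$ converges uniformly, and $q^h$ converges in $L^2(0,T)$ uniformly in $y$. The derivatives converge weak-$*$. The lattice equation reads
\begin{equation*}
q_y^h=(\varphi^h)'+\int_0^tx_y^h\,\bar q^{\,h}\dd s,
\end{equation*}
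where $\bar q^{\,h}$ is the mean of $q^h$ over the cell. Passing to the limit in distributions, we obtain \eqref{cclass}. By the first paragraph, the limit is given by \eqref{sol} at every $y$. The statement under (H$_\theta$) follows from Proposition \ref{p1} and Lemma \ref{l3}.

In the focusing case $\tau\ge1$ as before. In the defocusing case, \eqref{avg} preserves the bound $|\varphi'|\le1$. Applying \eqref{Ah} on a grid through $y$ shows that convolution with $A(y,\cdot)$ is a contraction. The rest of the proof of Proposition \ref{p3} is unchanged, with $(x_y,q_y)$ in place of the differences. Finally, test the equation $q_{yt}=x_yq$ against $\chi(x(y,t),t)$ and change the variable from $y$ to $x$. This gives the weak form of \eqref{csp}. $\square$

If $q$ and $q_t$ are bounded for a solution of \eqref{cd}, its profile has a bounded primitive, and a compactly supported perturbation does not alter this. Part (a) therefore gives a global single-valued solution of the defocusing CSP equation for such perturbations, provided the slope is at most one. This is the existence part of the assumption made in \cite{LZWQ}. The smoothness and $L^1$ bounds assumed there are not proved here.

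\section{Bounded initial data without a solution}\label{s7}
We finally show that boundedness, or even decay to zero, cannot replace (H).

\begin{prop}\label{p6}
For any $m$ and any signs, there is a profile $\varphi$, piecewise linear on the grid $\mathbb{Z}$, with the following properties. It satisfies $|\varphi|\le1$ and $|\varphi'|\le1$, it tends to zero at infinity, and $\sum_j\omega_j^p<\infty$ for every $p>2$. For no $T>0$ does \eqref{sd} have a solution \eqref{class}, or \eqref{cd} a solution \eqref{cclass}.
\end{prop}

\textbf{Proof:} Let $\chi$ be the odd triangle wave of period $4$ with $\chi(y)=y$ on $[-1,1]$. For $l\ge1$ put $j_l=4^l$, $L_l=2^{j_l}$ and $\epsilon_l=l^{-1/2}$. Let the first component of $\varphi$ be
\begin{equation*}
\epsilon_l\,\chi(y/L_l)\quad\text{for }4L_l\le y\le4L_{l+1},
\end{equation*}
and zero for $y\le4L_1$. The other components are zero. The $l$-th block has slope at most $\epsilon_l/L_l$ and a primitive $O(\epsilon_lL_l)$. Thus
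\begin{equation*}
\omega_j\le C\sum_l\epsilon_l2^{-|j-j_l|}.
\end{equation*}
This sequence is in $\ell^p$ for $p>2$, and $\omega_j\le C\epsilon_l$ when $|j-j_l|\le3$.

Put $\xi_l=2L_l/\pi$ and $\lambda=\eta+\ii\xi_l$, with $\eta$ fixed and $l\to\infty$. Then $z=-\ii/\xi_l+\eta/\xi_l^2+O(\xi_l^{-3})$, and
\begin{equation*}
z^2\int_0^\infty\e^{-zy}\chi(y/L_l)\dd y=\frac{z^2L_l}{1-\e^{-4zL_l}}\int_0^4\e^{-zL_ly}\chi(y)\dd y\ \longrightarrow\ -\frac1{4\eta}\int_0^4\e^{\ii\pi y/2}\chi(y)\dd y=-\frac{4\ii}{\pi^2\eta}.
\end{equation*}
Replacing the first component of $\varphi$ by $\epsilon_l\chi(y/L_l)$ on the whole half-line changes $z^2\Lambda_0v$ by $o(\epsilon_l)$. Indeed, the interval $y<4L_l$ contributes $O(1/L_l)$, and the interval $y>4L_l^4$ contributes an exponentially small amount.

Since $v_0=0$, we have $f_0=g_0$. By \eqref{point}, there is $c_0>0$ such that, for every sufficiently large $\eta$,
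\begin{equation}\label{low}
|f_0(\eta+\ii\xi_l)|\ge c_0\epsilon_l/\eta\qquad\text{for all large }l .
\end{equation}

Suppose that a solution exists on $[0,T]$, and put $\mu=\mu_{u_0}$. By \eqref{same}, which does not use (H), the function $\e^{\lambda T}(f_0-\mu)$ is bounded in a half-plane $\re\lambda\ge\eta_1$. By Lemma \ref{l2}, we may assume that $\mu$ is bounded there and square integrable on the boundary. Fix $\eta>\eta_1$, let $\mathcal{P}$ be the Poisson kernel at distance $\eta-\eta_1$, and put
\begin{equation*}
\zeta_l=\int\mathcal{P}(\xi-\xi_l)\,|\mu(\eta_1+\ii\xi)|\,\dd\xi .
\end{equation*}
The sum $\sum_l\mathcal{P}(\xi-\xi_l)$ is bounded, so $\sum_l\zeta_l^2<\infty$ by the Cauchy--Schwarz inequality.

For large $l$, \eqref{point} gives $|f_0(\eta_1+\ii\xi)|\le C\epsilon_l$ when $|\xi-\xi_l|\le\xi_l/2$. Apply the Poisson formula to $\e^{\lambda T}(f_0-\mu)$ and to $\mu$. We find
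\begin{equation*}
|f_0(\eta+\ii\xi_l)|\le C\e^{-(\eta-\eta_1)T}\epsilon_l+2\zeta_l+O(1/L_l),
\end{equation*}
where $C$ does not depend on $\eta$. Choose $\eta$ so large that \eqref{low} holds and $C\e^{-(\eta-\eta_1)T}<c_0/(2\eta)$. Then $\sum_l\epsilon_l^2<\infty$, which is false. $\square$

\section{Conclusions and discussions}\label{s8}
We have solved the initial value problem raised in \cite{FLZ} for the coupled semi-discrete CSP equation, for all bounded Lipschitz data satisfying (H). The solution is obtained by evaluating the continued fraction \eqref{weyl}, inverting a Laplace transform, and solving the linear integral equation in \eqref{sol}. The same formula covers zero, plane wave, step-like and almost periodic backgrounds. The continuous limit, checked in \cite{FLZ} for explicit families, holds for general data with the error bound \eqref{rate}. This also gives a convergence theorem on the whole line for the semi-discrete self-adaptive moving mesh scheme, valid through the formation of loops.

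Some restrictions remain. The initial curve is a graph, and both uniqueness and nonexistence are proved in the classes \eqref{class} and \eqref{cclass}. Under (H) alone, $q_n$ is only known to be square integrable in time. For mixed signs, \eqref{crit} determines the lifespan, but we have no simple sufficient condition for global existence. The constant in \eqref{rate} depends on $T$.

It would be interesting to extract from \eqref{sol} the long-time behavior of a perturbed plane wave, and to carry the estimates of section \ref{s2} over to the fully discrete system of \cite{HTMOF}.

\begin{thebibliography}{99}
\bibitem{SW} T. Sch\"afer and C. E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, \textit{Physica D} \textbf{196} 90--105 (2004).

\bibitem{Feng} B.-F. Feng, Complex short pulse and coupled complex short pulse equations, \textit{Physica D} \textbf{297} 62--75 (2015).

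\bibitem{FLZ16} B.-F. Feng, L. Ling and Z. Zhu, Defocusing complex short-pulse equation and its multi-dark-soliton solution, \textit{Phys. Rev. E} \textbf{93} 052227 (2016).

\bibitem{PS} D. Pelinovsky and A. Sakovich, Global well-posedness of the short-pulse and sine-Gordon equations in energy space, arXiv:0809.5052.

\bibitem{CdR} G. M. Coclite and L. di Ruvo, Wellposedness results for the short pulse equation, arXiv:1401.2958.

\bibitem{XF} J. Xu and E. Fan, Long-time asymptotic behavior for the complex short pulse equation, arXiv:1712.07815.

\bibitem{LW} N. Liu and R. Wang, Soliton resolution for the coupled complex short pulse equation, arXiv:2505.22210.

\bibitem{LFZ} L. Ling, B.-F. Feng and Z. Zhu, Multi-soliton, multi-breather and higher order rogue wave solutions to the complex short pulse equation, \textit{Physica D} \textbf{327} 13--29 (2016).

\bibitem{LZWQ} W. Liu, Y. Zhang, Z. Wang and Z. Qiao, Long-time asymptotics of the defocusing complex short pulse equation with a finite-genus algebro-geometric background, arXiv:2611.39317.

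\bibitem{FMO14} B.-F. Feng, K. Maruno and Y. Ohta, Self-adaptive moving mesh schemes for short pulse type equations and their Lax pairs, arXiv:1403.6191.

\bibitem{FMO15} B.-F. Feng, K. Maruno and Y. Ohta, Integrable semi-discretization of a multi-component short pulse equation, \textit{J. Math. Phys.} \textbf{56} 043502 (2015).

\bibitem{FLZ} B.-F. Feng, L. Ling and Z. Zhu, A focusing and defocusing semi-discrete complex short pulse equation and its various soliton solutions, arXiv:1901.02388.

\bibitem{RH} H. W. A. Riaz and M. ul Hassan, Integrable semi-discretization of complex and multi-component coupled dispersionless systems and their solutions, arXiv:1901.05185.

\bibitem{HMOF} A. Hori, K. Maruno, Y. Ohta and B.-F. Feng, Integrable self-adaptive moving mesh schemes for multi-component short pulse type equations under periodic and one-end Dirichlet boundary conditions, arXiv:2507.03880.

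\bibitem{HTMOF} A. Hori, Y. Tanaka, K. Maruno, Y. Ohta and B.-F. Feng, Integrable full discretization of the multi-component short pulse equation, arXiv:2607.04756.

\bibitem{S10} A. Sakhnovich, Sine-Gordon theory in a semi-strip, arXiv:1001.4142.

\bibitem{KS} I. Karpenko and D. Shepelsky, The short pulse equation on the half lines: a Riemann--Hilbert approach, arXiv:2611.08105.

\bibitem{K18} S. Kotani, Construction of KdV flow I. Tau function via Weyl function, arXiv:1803.03056.

\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu and S. Zhang, Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions, arXiv:2609.23324.

\bibitem{Krein} M. G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, \textit{Dokl. Akad. Nauk SSSR} \textbf{105} 637--640 (1955).

\bibitem{Simon} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, \textit{Ann. of Math.} \textbf{150} 1029--1057 (1999).

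\bibitem{S14} A. Sakhnovich, Inverse problem for Dirac systems with locally square-summable potentials and rectangular Weyl functions, arXiv:1401.3605.

\bibitem{GS} F. Gesztesy and A. Sakhnovich, The inverse approach to Dirac-type systems based on the $A$-function concept, arXiv:1903.00779.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \textit{Introduction to the Theory of Linear Nonselfadjoint Operators}, Chaps. IV and V (American Mathematical Society, Providence, 1969).
\end{thebibliography}
\end{document}
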